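# Epidemic Thresholds in Galton–Watson Trees with Arbitrary Offspring Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an explicit formula for the epidemic threshold of the contact process on Galton–Watson trees, with no assumption on the shape or the tail of the offspring distribution. It is exact up to a factor $1+o(1)$ as the mean offspring tends to infinity. When the mean is only bounded away from $1$, it gives both the survival threshold and the local survival threshold up to constant factors.

This answers a question of Nam, Nguyen and Sly, whose asymptotics require concentrated offspring numbers. It also shows that Poisson and geometric trees of large mean have a weak survival phase, and it identifies the logarithmic corrections to the threshold for power laws with a degree cutoff.

## 1 Introduction

Given a locally finite graph and an infection rate $\lambda>0$, the *contact process* is the epidemic in which each infected vertex infects each neighbor at rate $\lambda$ and recovers at rate $1$. A recovered vertex can be infected again. The basic questions are whether an infection started at one vertex can last forever, and whether it can return to that vertex forever.

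Because of reinfection, the mean degree does not decide these questions. A vertex with $k\gg\lambda^{-2}$ neighbors keeps the infection alive for a time exponential in $\lambda^2k$, so very rare vertices can sustain an epidemic. We want to know how this effect competes with ordinary spreading.

### Galton–Watson trees

We work on Galton–Watson trees, the local limits of random graphs with given degrees. Throughout, $\mathcal T$ has root $o$ and offspring distribution $\xi$, with mean $d\in(1,\infty)$. Only $o$ is infected initially. Probabilities are over both the tree and the process.

**Definition 1.1 (Thresholds).** The process *survives* if some vertex is infected at all times. It *survives locally* if $o$ is infected at arbitrarily large times. We let $\lambda_1$, respectively $\lambda_2$, be the infimum of the rates at which survival, respectively local survival, has positive probability. The interval $(\lambda_1,\lambda_2)$ is the *weak survival phase*.

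It is known that $\lambda_1>0$ exactly when $\xi$ has an exponential moment [2, 7]. Nam, Nguyen and Sly [12] proved that $\lambda_1\sim1/d$ as $d\to\infty$ when $\xi$ is concentrated around its mean. They observed that this fails without concentration, and posed the problem of understanding the size of $\lambda_1$ in full generality. Our answer uses the following quantities.

**Definition 1.2 (Threshold formula).** Let $a(x)=(e^x-1)/x$, with $a(0)=1$, and
$$\Psi_\lambda(\theta)=\mathbf E\Big[\xi\,\big(\lambda\,a(\lambda^2\xi)\big)^\theta\Big].$$
For $m\in\{1,2\}$, and with $\sup\emptyset=0$, let
$$\Lambda_m=\sup\{\lambda>0:\ \Psi_\lambda(\theta)\le1\text{ for some }\theta\in(0,m]\}.$$

## 2 Our Contribution

### 2.1 Tight thresholds for the contact process

Our first result locates $\lambda_1$ to first order.

**Theorem 2.1 (Survival threshold).** *For every $\varepsilon\in(0,1/2]$ there is $d_0$ such that the following holds for every offspring distribution of mean $d\ge d_0$.*

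1. *If $\lambda>(1+\varepsilon)\Lambda_1$, the process survives with positive probability.*
2. *If $\lambda<(1-\varepsilon)\Lambda_1$, the process dies out almost surely.*

The second result covers small means, and also local survival.

**Theorem 2.2 (Order of both thresholds).** *For every $\delta>0$ there is $C$ such that, for every offspring distribution of mean $d\ge1+\delta$ and for $m\in\{1,2\}$:*

1. $\lambda_m\le C\Lambda_m$;
2. $\lambda_m\ge\Lambda_m/C$.

The constants $d_0$ and $C$ do not depend on the distribution. Since $\Lambda_m>0$ exactly when $\xi$ has an exponential moment, Theorem 2.2 contains the criterion of [2, 7].

When the best exponent is $\theta=1$, the equation for $\Lambda_1$ is simply
$$\mathbf E\,e^{\lambda^2\xi}=1+\lambda .$$
For concentrated $\xi$ its solution is asymptotic to $1/d$, as in [12]. Exponents $\theta<1$ take over when the epidemic is carried by rare vertices of high degree.

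### 2.2 Applications to specific networks

**Corollary 2.3 (Weak survival).** *Fix $K$, and suppose that $d\ge2$ and $\mathbf Ee^{\xi/(Kd)}\le2$. Then $\lambda_2=\Theta_K(d^{-1/2})$, while $\lambda_1\sim1/d$ as $d\to\infty$. In particular, Poisson and geometric trees of large mean have a weak survival phase.*

The next family describes a network with degree exponent $\gamma$ and degree cutoff about $N$.

**Corollary 2.4 (Power laws with a cutoff).** *Fix $\gamma>2$ and let $\Pr(\xi=k)$ be proportional to $k^{1-\gamma}$ for $2\le k\le N$. As $N\to\infty$:*

| | $\lambda_1$ | $\lambda_2$ |
|---|---|---|
| $2<\gamma<5/2$ | $\sim1/d=\Theta(N^{\gamma-3})$ | $\Theta(\sqrt{\log N/N})$ |
| $5/2<\gamma\le3$ | $\sim\sqrt{(\gamma-5/2)\log N/N}$ | $\Theta(\sqrt{\log N/N})$ |
| $\gamma>3$ | $\Theta(\log N/\sqrt N)$ | $\Theta(\log N/\sqrt N)$ |

The theorems also apply to finite networks. In a supercritical configuration model on $n$ vertices, survival for time $e^{\Omega(n)}$ sets in exactly at the $\lambda_1$ of the size-biased offspring distribution [9, 12]. Our formula therefore locates that transition too.

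### Roadmap

Section 3 explains the analysis informally, and Section 4 discusses earlier work. Appendix A collects preliminaries. Appendix B proves the first claims of the two theorems, and Appendix C the second claims. Appendix D proves the corollaries, and Appendix E states what remains open.

## 3 Overview of Our Analysis

Our argument resembles the analysis of percolation on small-world graphs by Becchetti, Clementi, Denni, Pasquale, Trevisan and Ziccardi [1]. One step of their exploration follows a long edge, called a *bridge*, and takes in the whole *local cluster* at its other end. The threshold is where the number of bridges times the size of a cluster equals $1$. Above the threshold they truncate the clusters and follow only bridges to *free* vertices, which gives a true branching process. Below it they allow vertices to be counted twice.

We borrow their terminology and present our exploration above the threshold in their style, but we weigh a cluster by the time it stays infected.

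### 3.1 The weight of a local cluster

The basic cluster is a vertex with its $k$ children. While the vertex is infected, it starts infections that later come back to it, at rate about $x=\lambda^2k$. These returns behave like the customers of an infinite-server queue, and the vertex stays infected for a total time of about $a(x)$. Each child therefore receives about $\lambda a(x)$ infection attempts.

Along a path these factors multiply, and $\Psi_\lambda(\theta)^r$ approximates the expected sum of the $\theta$-th powers of the products at depth $r$. Exponents $\theta<1$ discount surplus attempts at one vertex. Exponents up to $2$ appear when the infection must also travel back.

### 3.2 Above the threshold

A single star is too small a cluster to reach the right constant, because adjacent stars of high degree reinfect one another. Our truncated clusters are therefore short *strings* of stars. A product Lyapunov function shows that their weights multiply. A bridge is a path from the string to a free vertex, meaning one whose subtree is unexplored. From $\Psi$ we read off the degrees and lengths that make the exploration supercritical.

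### 3.3 Below the threshold

Here the cluster must adapt to the tree, since one rare vertex can affect its ancestors many generations up. Around a given path we grow a cluster of *heavy* vertices, and we keep each of them infected while anything below it is active. Each crossing of a bridge out of the cluster starts an independent copy of the process, which counts only until its last return.

A typical child then costs a factor of about $e^{\lambda^2}$, where holding its parent for the whole infection would cost $1+\lambda$. This gain lets the recursion close for every offspring distribution.

## 4 Related Work

Pemantle [14] began the study of the contact process on trees. He found the weak survival phase on regular trees, where $\lambda_1$ has order $1/d$ and $\lambda_2$ has order $d^{-1/2}$. He also bounded $\lambda_2$ on Galton–Watson trees by passing the infection between stars, and Appendix B refines that strategy.

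Huang and Durrett [7] proved that $\lambda_2=0$ when $\xi$ has no exponential moment. Our estimate for a single star adapts the exponential supermartingales of [5, 7, 8]. The local threshold of large-degree regular and periodic trees is studied in [6, 8]. Weak survival on Galton–Watson trees is studied in [15, 16]. To our knowledge it had been established only for certain bounded offspring distributions.

Bhamidi, Nam, Nguyen and Sly [2] proved that an exponential moment implies $\lambda_1>0$. The device of holding a vertex infected while its subtrees are active is theirs, and [12] builds on it. Nguyen and Sly [13] improved it for small $\lambda$ by discarding infections that infect nobody. That is the closest precursor of Lemma C.1, which discards everything that does not return.

Minimizing a fractional moment over $\theta\in[0,1]$ is familiar from the criterion of Lyons and Pemantle [11] for random walks in random environments on trees. The crossover at $\gamma=5/2$, and logarithmic corrections for $\gamma>3$, were predicted non-rigorously in [3, 4].

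## A Preliminaries

We use the graphical representation [10]. Vertices carry recovery marks at rate $1$, and directed edges carry arrows at rate $\lambda$. Let $P_t(u,y)$ be the probability that an infection path joins $(u,0)$ to $(y,t)$.

The *local time* of a vertex is the total time it is infected. For a vertex $v$ of a fixed rooted tree $H$, let $H_v$ be the subtree of $v$. Let $g_v(y)$ be the expected local time of $y$ in the process on $H_v$ started from $v$.

**Fact A.1.**

1. $P_t(u,y)=P_t(y,u)$, and $P_{t+t'}(u,y)\le\sum_zP_t(u,z)P_{t'}(z,y)$.
2. If $c$ is a child of $z\in H_v$ and $y\in H_c$, then $g_v(y)\le\lambda g_v(z)g_c(y)$.
3. If $g_o(o)<\infty$, there is no local survival. If $\sum_yg_o(y)<\infty$, the process dies out. On an infinite tree, $g_o$ is the increasing limit of its values on the tree cut at finite heights.
4. On $\mathcal T$, a process that infects infinitely many vertices survives, almost surely.
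5. $\lambda_1\le1/(d-1)$, and $\lambda_2$ is at most an absolute constant $C_0$.

*Proof.* The first item is self-duality and additivity. For the second, split a path at its last arrow from $z$ to $c$. For the third, note that $g_o(o)$ is the expected number of recoveries of $o$, and that infection paths are finite. For the fourth, the expected number of vertices infected by time $t$ is at most $\sum_r(d\lambda t)^r/r!$. For the fifth, a vertex infects $d\lambda/(1+\lambda)$ children on average before its first recovery, and the process on a half-line survives locally for large $\lambda$ [10, 14]. ∎

We need two standard facts about infinite-server queues.

**Fact A.2.** The chain that moves from $j$ to $j+1$ at rate $x$, and to $j-1$ at rate $j$, takes mean time $a(x)$ to go from $1$ to $0$. If jobs arrive at rate $\lambda$ and have i.i.d. durations $D$, the long-run fraction of time with no job in progress is $e^{-\lambda\mathbf ED}$.

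The function $a$ is increasing, and $e^{x/2}\le a(x)\le e^x$. Hence $\Psi_\lambda(\theta)$ increases with $\lambda$, and $\Psi_\lambda(\theta)>d\lambda^\theta$. We write $M(k)=\mathbf E[\xi;\ \xi\ge k]$.

## B The Process above the Threshold

### B.1 Stars and strings of stars

**Lemma B.1.** *For $\eta\in(0,1/8]$ and an integer $s\ge1$ there are $c=c(\eta)\in(0,1]$ and $\lambda_0=\lambda_0(\eta,s)\in(0,1]$ such that the following holds. Let $\lambda\le\lambda_0$, $n\ge0$ and $\omega=e^{(1-4\eta)\lambda^2n}$.*

1. *On a star with $n$ leaves, started from the center, the center has local time at least $c\omega$ with probability at least $1/2$.*
2. *Take $s$ such stars whose centers form a path, and start from the first center. If $\lambda\omega\ge e^{6s}$, the last center has local time at least $(\lambda\omega)^s$ with probability at least $1/2$.*

*Proof.* Put $x=\lambda^2n$, $z=1+(1-\eta)\lambda$, $J=\lfloor(1-\eta)\lambda n\rfloor$ and $\kappa=2/\eta\ge16$. When $j$ leaves are infected, let $\phi=z^{-\min(j,J)}$. Let $f=\phi$ if the center is infected, and $f=\kappa\phi$ otherwise.

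Suppose $\lambda\le\eta/4$ and $x\ge x_0(\eta)$, with $x_0$ large. The generator $\mathcal L$ satisfies the following bounds.

- If the center is healthy and $j\ge1$, then
$$\mathcal Lf\le j\phi\big(\kappa(z-1)+\lambda(1-\kappa)\big)=-\lambda j\phi\le-\lambda f/\kappa .$$
- If the center is infected and $j<J$, then $\lambda(n-j)/z-j\ge\eta\lambda n/2$, so
$$\mathcal Lf\le\phi\big(\kappa-(1-\eta)\eta x/2\big)\le-f .$$
- If the center is infected and $j\ge J$, then
$$\mathcal Lf\le(x+\kappa)z^{-J}\le\beta:=2xz^{-J}\le2xe^{-(1-3\eta)x}.$$

*Claim 1.* Stop at extinction, or when the local time reaches $\omega$. The stopped value of $f$ has mean at most $1+\beta\omega\le2$, and $f=\kappa$ at extinction. So extinction comes first with probability at most $2/\kappa$. If $x<x_0$, the first infectious period suffices, with $c=e^{-x_0}\log2$.

*Claim 2.* Now $x\ge\log(1/\lambda)$ is large. Put $b=\lambda/(6s\kappa)$ and $\nu=\beta/b$. For small $\lambda_0$ we have $\nu\le1/(2\lambda\omega)\le e^{-6s}$. Let $f_i$ be the function $f$ of star $i$, and set
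$$\psi_i=f_i+\nu\big(1+b\mathbf 1\{\text{center $i$ is healthy}\}\big),\qquad\Phi=\prod_i\psi_i .$$

A transition changes only one star, so $\mathcal L\Phi=\Phi\sum_ir_i$ with $r_i=\mathcal L\psi_i/\psi_i$. Infections between centers can only decrease $\psi_i$. In every state $r_i\le\beta/\nu+b=2b$. Hence $\mathcal L\Phi\le0$ whenever some $r_i\le-(2s-1)b$. This happens in three cases.

- Star $i$ is nonempty and $f_i\ge\nu$. Since $z^{-J}<\nu$, one of the first two bounds applies. Also $\psi_i\le3f_i$. Thus $r_i\le b-\lambda/(3\kappa)=-(2s-1)b$.
- Center $i$ is healthy and $f_i<\nu$. Then $z^{-j}<e^{-6s}$, so the center is reinfected at rate $\lambda j\ge6s$. As $\psi_i\le3\nu$, we get $r_i\le-2sb$.
- Star $i$ is empty and a neighboring center is infected. Then $r_i\le-\lambda(\kappa-1)/(\kappa+2\nu)\le-2sb$.

Apart from extinction, the only remaining states have all centers infected and all $f_i<\nu$. There $\mathcal L\Phi\le2sb(2\nu)^s\le(\lambda\omega)^{-s}$.

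Stop at extinction, or when the last center has local time $(\lambda\omega)^s$. Initially $\Phi\le2\kappa^{s-1}$, and at extinction $\Phi\ge\kappa^s$. So extinction comes first with probability at most $(2\kappa^{s-1}+1)/\kappa^s\le1/2$. ∎

A long local time gives many chances to cross a bridge.

**Lemma B.2.** *Suppose $v$ has local time at least $t$ with probability at least $1/2$. Suppose that, from any stopping time at which $v$ is infected, a trial using the marks of the next $T$ time units succeeds with conditional probability at least $\rho$. Then some trial succeeds with probability at least $\frac14\min\{1,\rho t/T\}$.*

*Proof.* Start a trial whenever $v$ is infected and no trial is running. With probability at least $1/2$ there are at least $N=\lceil t/T\rceil$ trials. Let $p$ be the probability that one of the first $N$ succeeds. Summing over the first success gives $p\ge N\rho(1/2-p)$. ∎

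### B.2 Exploring truncated clusters

A *pattern* is a list $(k_i,n_i)_{0\le i<R}$, where $n_i$ is an integer and $0\le n_i\le k_i$. Call a vertex a *hub* if it has at least $k_0$ children.

A descending path $v_0,\dots,v_R$ *follows the pattern* if $v_R$ is a hub and, for each $i<R$:

- $v_i$ has at least $k_i$ children;
- $v_{i+1}$ is not among the first $n_i$ children of $v_i$, which are reserved as its *leaves*.

We call $v_R$ a *target* of $v_0$. The *local cluster* of $v_0$ consists of all these paths, without their targets, together with their leaves. Given that $v_0$ is a hub, its expected number of targets is
$$\mu=\prod_{i<R}\mathbf E[\xi-n_i;\ \xi\ge k_i].$$

Let $q$ be a lower bound on the probability that the infection passes from $v_0$ to a given target inside the local cluster. Let $q'$ be a lower bound on the probability that an infected target goes on to infect $v_0$.

**Lemma B.3.** *If $\mu q>1$, the process survives with positive probability. If $\mu qq'>1$, it survives locally with positive probability.*

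*Proof.* Condition on $o$ being a hub. Run the process on its local cluster, and let $N$ be the number of targets that receive an infection. Then $\mathbf EN\ge\mu q$.

The targets are free: their subtrees are disjoint, and neither these subtrees nor their marks have been examined. They are independent copies of $\mathcal T$ conditioned on its root being a hub. Repeating the exploration from each infected target gives a Galton–Watson process with mean $\mathbf EN$. The first claim follows from Fact A.1.

For the second claim, keep only the first $N_0$ targets, with $N_0$ so large that still $q'\mathbf EN>1$. Let $u>0$ be the conditional probability that $o$ is infected at some time after $t$.

Say that an infected target *recurs* if the process that it starts in its own subtree infects it at least $t$ time units later. Given the process on the cluster, targets recur independently with probability $u$. After recurring, a target infects $o$ with conditional probability at least $q'$, by the strong Markov property. Inclusion–exclusion gives
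$$u\ge q'u\,\mathbf EN-N_0^2u^2 .$$
So $u\ge(q'\mathbf EN-1)/N_0^2$ for every $t$. Let $t\to\infty$. ∎

### B.3 Wrapping up: proof of Claim 1 of Theorem 2.2

Use Lemma B.1 with $\eta=1/8$ and $s=1$. Take the pattern of length $r$ with $k_0=k$, $n_0=\lfloor k/2\rfloor$, and all other entries $0$. Then $\mu\ge M(k)d^{r-1}/2$.

A trial lasts $r$ time units. In its $i$-th unit, it asks for an arrow on the $i$-th edge of the path, and for no recovery mark at the ends of that edge, the final vertex excepted. It succeeds with probability at least $(\lambda/15)^r$. By Lemmas B.1 and B.2, for $\lambda\le\lambda_0$ and an absolute constant $c_1\in(0,1]$, we may take
$$q=q'=c_1\min\{1,\ (\lambda/30)^re^{\lambda^2n_0/2}\}.$$

Fix $\Lambda>\Lambda_m$, and let $\lambda=K\Lambda$ with $K=K(\delta)$ large. If $\lambda>\lambda_0$, then $\lambda_m\le C_0\le C_0K\Lambda/\lambda_0$ and we are done. Otherwise it suffices to find $k$ and $r$ with $\mu q^m>1$.

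Put $L=\log(1/\Lambda)\ge\log K$ and $x=\Lambda^2\xi$. We know that $\Lambda^\theta\mathbf E[\xi e^{\theta x}]>1$ for all $\theta\in(0,m]$. Let $S(\theta)=\Lambda^\theta\mathbf E[\xi e^{\theta x};\ x\le L/6]$.

**Case 1: $S(m)\ge1/2$.** Split according to the integer part of $x$. There is an integer $j\in[0,L/6]$ with
$$M(j/\Lambda^2)\ge\Lambda^{-m}e^{-3j}/30,$$
since otherwise $S(m)\le(e^2/30)\sum_je^{-j}<1/2$.

Take $k=j/\Lambda^2$ and $r=1$. Then $\lambda^2n_0/2\ge K^2j/4-1/2\ge3j-1/2$. If $q=c_1$, then $\mu q^m\ge c_1^2\sqrt K/60$. Otherwise $\mu q^m\ge(c_1K/30)^m/(60e)$. Both bounds exceed $1$ for large $K$.

**Case 2: $S(m)<1/2$.** Let $\theta_1=6\log(2d)/(5L)$, so that $S(\theta_1)\le d\Lambda^{5\theta_1/6}=1/2$. Using the exponent $\min\{m,\theta_1\}$, we get
$$\mathbf E[\xi e^{\theta_1x};\ x>L/6]>1/2 .$$
For $j\ge1$ and $jL/6<x\le(j+1)L/6$ we have $e^{\theta_1x}\le(2d)^j$. Hence $M(k)\ge(8d)^{-j}$ for some $j\ge1$, where $k=jL/(6\Lambda^2)$.

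Choose an integer $A=A(\delta)$ with $(1+\delta)^{A-2}\ge32/c_1^2$, and take $r=Aj$. Then $\mu\ge\frac12(d^{A-2}/8)^j\ge2/c_1^2$. For large $K$ we have $(\lambda/30)^r\ge e^{-AjL}$ and $\lambda^2n_0/2\ge K^2jL/24-1/2\ge AjL$. So $q=c_1$ and $\mu q^2\ge2$. ∎

### B.4 Wrapping up: proof of Claim 1 of Theorem 2.1

Write $\lambda=(1+\varepsilon)\Lambda$, so that $\Psi_\Lambda(\theta)>1$ for all $\theta\in(0,1]$. By Fact A.1 we may assume $\lambda\le1/(d-1)$, and hence $\Lambda\le1/d$ for large $d$. Put
$$\eta=\varepsilon/22,\qquad L=\log(1/\Lambda),\qquad x=\Lambda^2\xi,$$
$$S(\theta)=\mathbf E\big[\xi(\Lambda a(x))^\theta;\ x\le(1-\eta)L\big].$$
For any $y\ge0$, a star with $n=\lfloor(1-\eta)y/\Lambda^2\rfloor$ leaves has
$$\omega\ge e^{(1+3\varepsilon/2)y-1}\tag{1}$$
in Lemma B.1. Below, "large $d$" depends only on $\varepsilon$.

**Case 1: $S(1)\ge1-\varepsilon/2$.** We build a branching process in which a vertex *launches* some of its children. The first infectious period of a launched vertex will be exponential with rate $1+\lambda$; we shorten it when it is longer. Let $x_*$ be a large constant.

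*Vertices with $x_*<x\le(1-\eta)L$.* Such a vertex reserves $\lfloor(1-\eta)\xi\rfloor$ leaves, and launches every other child that it infects. Changing its first period costs at most $\lambda$ in total variation, so its local time is at least $c\omega$ with probability at least $1/3$. It therefore launches at least $(\eta\xi/6)\min\{1,c\lambda\omega\}$ children on average. By (1), and since $\Lambda e^x\le\Lambda^\eta$, this is at least $2\Lambda\xi e^x$ when $x_*$ and $d$ are large.

*Vertices $v$ with $x\le x_*$.* Each child reacts only to the first infection it receives from $v$. With probability $\lambda/(1+\lambda)$ it sends an arrow back before recovering. In that case we use the arrow and discard the child. Otherwise we launch the child, whose first period is then exponential with rate $1+\lambda$ and independent of the evolution at $v$.

Let $j$ be one plus the number of arrows still due back, and let $\xi'$ be the number of unused children. A recovery of $v$ is undone by the next arrow due, if there is one. So, measured in the local time of $v$, the variable $j$ increases at rate $\lambda^2\xi'/(1+\lambda)$ and decreases at a rate between $j$ and $(1+\lambda)j$. Children are launched at rate $\lambda\xi'/(1+\lambda)$ until $j=0$.

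By local time $t$, each child has been used with probability at most $\lambda t$. As $\lambda\to0$, the chain therefore converges on bounded time intervals to that of Fact A.2, uniformly in $x\le x_*$. For large $d$, the mean number of launched children is thus at least $(1-\eta)\lambda\xi\,a(\lambda^2\xi)$.

Launched vertices behave independently. Their mean offspring is at least $(1-\eta)(1+\varepsilon)S(1)>1$, so the process survives with positive probability.

**Case 2: $S(1)<1-\varepsilon/2$.** Let $\theta$ be the smallest number in $[(\log d)/L,\,1]$ with $S(\theta)\le1-\varepsilon/2$. Note that $\theta L\ge\log d$. We choose one degree for the string and one for the bridge.

*The string.* Values $x>(1-\eta)L$ contribute more than $\varepsilon/2$ to $\Psi_\Lambda(\theta)$. Split them into intervals of length $\eta L$. For some $i\ge0$, with $y=(1-\eta+i\eta)L$ and $k=y/\Lambda^2$,
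$$M(k)\,e^{\theta(y+\eta L-L)}\ge\frac{\varepsilon}{4(1+i)^2}.$$
Since $y\ge L/2$ and $\theta y\ge(1/2+i\eta)\log d$, for large $d$ this gives
$$\eta M(k)\ge e^{-\theta(y-L)-3\eta\theta y}.\tag{2}$$

*The bridge.* There is $y'\in[0,(1-\eta)L]$ such that, with $b=L-y'$ and $k'=y'/\Lambda^2$,
$$\eta M(k')\ge e^{(1-2\eta)\theta b}.\tag{3}$$
If $\theta L=\log d$, take $y'=0$. Otherwise $S(\theta)\ge1/2$ by continuity. Splitting into intervals of length $\eta^2L$ then gives $y'$ with $M(k')\ge(\eta^2/2)e^{\theta b-\theta\eta^2L}$. This implies (3) for large $d$, because $b\ge\eta L$.

*The pattern.* Let $s=\lceil28/\varepsilon\rceil$ and $\Gamma=(1+\varepsilon)y-L$. Then $\varepsilon y/2\le\Gamma\le2y$ and $s\Gamma\ge5L$. Let $r\ge0$ be the largest integer with
$$(1+2\eta)br\le s\Gamma-5L .$$
The pattern has $s$ entries $(k,\lfloor(1-\eta)k\rfloor)$, followed by $r$ entries $(k',\lfloor(1-\eta)k'\rfloor)$. By (1) and Lemma B.1, the last vertex of the string has local time at least $e^{s\Gamma}$ with probability at least $1/2$.

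Consider an infected bridge vertex with its leaves. Put $t'=\min\{c\omega,1/\lambda\}$, where $\omega$ refers to its star. While the star is nonempty, a healthy center is reinfected at rate at least $\lambda$. So the time until extinction or local time $t'$ has mean at most $t'(1+1/\lambda)\le2\lambda^{-2}$.

Hence local time $t'$ is reached within time $\lambda^{-3}$ with probability at least $1/4$. The next vertex of the path is then infected with probability at least $\lambda t'/2$. By (1), one step of the bridge succeeds with probability at least $\lambda t'/8\ge e^{-(1+\eta)b}$, for large $d$.

A trial consists of one step out of the string and $r$ such steps. It has
$$\rho\ge(\lambda/15)e^{-(1+\eta)br},\qquad T\le(1+r)\lambda^{-3}\le e^{\eta br}\lambda^{-3}.$$
By the choice of $r$ we have $\rho e^{s\Gamma}/T\ge1$, so Lemma B.2 gives $q\ge1/4$.

Finally, maximality of $r$ gives $(1-2\eta)br\ge(1-4\eta)s\Gamma-6L$. By (2) and (3),
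$$\log\mu\ge\theta\big((\varepsilon-11\eta)sy-6L\big)\ge\theta L\ge\log d .$$
Thus $\mu q\ge d/4>1$, and Lemma B.3 applies. ∎

## C The Process below the Threshold

### C.1 A bound for every finite tree

On a finite rooted tree, define the following quantities from the leaves upward. The product runs over the children $c$ of $v$.
$$W(v)=\prod_cF(c),\qquad G_v(v)=W(v),\qquad G_v(y)=\lambda\frac{W(v)}{F(c)}G_c(y)\quad(y\in H_c),$$
$$B(v)=\sum_{y\in H_v}G_v(y)^2,\qquad F(v)=\min\big\{1+\lambda W(v),\ e^{\lambda^2B(v)}\big\}.$$
If $y$ is at distance $r$ from $v$, then $G_v(y)$ is $\lambda^r$ times the product of $F(c)$ over the children $c$ of path vertices that are not themselves on the path.

**Lemma C.1.** *For all $v$ and all $y\in H_v$, we have $g_v(y)\le G_v(y)$.*

*Proof.* By induction, assume the bound for all proper descendants of $v$. Call $c$ *heavy* if $F(c)=1+\lambda W(c)$.

Let the *local cluster* $\mathcal K$ be the smallest set that contains the path from $v$ to $y$ and every heavy child of its members. A *bridge* is an edge from some $u\in\mathcal K$ to a child $c\notin\mathcal K$. For such a child, $F(c)=e^{\lambda^2B(c)}$.

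*Step 1: independent excursions.* To each arrow $u\to c$ on a bridge, attach an independent contact process on $H_c$. It starts from $c$ at the time of the arrow, and has its own arrows from $c$ to $u$. Call it an *excursion*. A *return* is an arrow $c\to u$ that finds $c$ infected in the excursion. The *duration* $D_c$ is the time until the last return, or $0$ if there is none.

The process on $H_v$ can be built from the excursions. A newly infected vertex below a bridge joins the excursion of the vertex or arrow that infected it, and uses the marks of that excursion until it recovers. All transition rates are then correct, and the vertex is also infected in its own excursion. So $u$ is infected across a bridge only by a return.

By Fact A.1, applied on $H_c$, and by the inductive hypothesis,
$$\mathbf ED_c\le\lambda\int_0^\infty tP_t(c,c)\,dt=\lambda\iint P_{t+t'}(c,c)\,dt\,dt'\le\lambda\sum_zg_c(z)^2\le\lambda B(c).\tag{4}$$

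*Step 2: active vertices.* Initially only $v$ is *active*. An arrow from an active vertex to a child in $\mathcal K$ activates that child. An arrow from an active vertex across a bridge starts a job, which lasts as long as its excursion. An active vertex becomes inactive at its first recovery mark at which it has no active child and no job in progress.

The parent of an active vertex other than $v$ is active. Checking each kind of transition shows that every infected vertex of $\mathcal K$ is active. So $g_v(y)$ is at most the expected time that $y$ is active.

*Step 3: renewal.* For $u\in\mathcal K$, let $\tau(u)$ be the mean length of an active period of $u$. Let $\tau_y(u)$ be the mean time that $y$ is active during such a period.

Imagine that $u$ stays active forever. Its children then run independent regenerative processes, and child $c$ is idle for a long-run fraction $\pi_c$ of the time, where
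$$\pi_c^{-1}=1+\lambda\tau(c)\quad(c\in\mathcal K),\qquad\pi_c^{-1}=e^{\lambda\mathbf ED_c}\quad(c\notin\mathcal K).$$
The recovery marks of $u$ at which all children are idle are regeneration times. They have frequency $\prod_c\pi_c$, and the cycles between them are distributed as active periods. Hence $\tau(u)=\prod_c\pi_c^{-1}$.

By (4) and induction from the leaves, $\pi_c^{-1}\le F(c)$ for every child $c$ off the path. In particular, $\tau_y(y)=\tau(y)\le W(y)$.

Now let $u\ne y$ be on the path, and let $c$ be the next vertex. The long-run fraction of time that $y$ is active equals both $\tau_y(u)/\tau(u)$ and $\lambda\tau_y(c)\pi_c$. Therefore
$$\tau_y(u)=\lambda\tau_y(c)\prod_{c'\ne c}\pi_{c'}^{-1}\le\lambda\frac{W(u)}{F(c)}\tau_y(c).$$
Iterating along the path gives $\tau_y(v)\le G_v(y)$. ∎

### C.2 Fractional moments

**Lemma C.2.** *For $\eta\in(0,1/2]$ there is $\alpha_\eta\in(0,1/8]$ with the following property. Suppose $\theta\in(0,2]$ and*
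$$\lambda^\theta\,\mathbf E\big[\xi e^{(1+2\eta)\theta\lambda^2\xi}\big]\le\alpha_\eta .\tag{5}$$
*Then:*

1. *On $\mathcal T$ cut at any height, $\mathbf EF(o)^\theta\le e^{(1+2\eta)\theta\lambda^2}$.*
2. *There is almost surely no local survival.*
3. *If $\theta\le1$, the process dies out almost surely.*

*Proof.* Put $t=\theta/2$, and note that (5) forces $8\lambda^2\le1$. Define
$$U(c)=\begin{cases}1&\text{if }B(c)\le1+\eta,\\ 1+8\lambda^2B(c)&\text{otherwise.}\end{cases}$$
In the first case $F(c)\le e^{(1+\eta)\lambda^2}$. In the second case $F(c)^2+\lambda^2B(c)\le U(c)$. To see this, use $F\le e^{\lambda^2B}$ when $\lambda^2B\le1$, and $F\le1+\lambda\sqrt B$ otherwise.

Let $x$ be $\lambda^2$ times the number of children of $v$. Then
$$B(v)=\prod_cF(c)^2\cdot\Big(1+\sum_c\frac{\lambda^2B(c)}{F(c)^2}\Big)\le(1+2x)\,e^{2(1+\eta)x}\prod_cU(c).\tag{6}$$
Considering $8\lambda^2B\le1$ and $8\lambda^2B>1$ separately, we also have
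$$U^t\log U\le C_\eta\,\lambda^{2t}B^t\log B.\tag{7}$$

We show by induction on the height that $J:=\mathbf E[U^t\log U]\le\eta\lambda^2$. At height $0$ we have $J=0$. If the bound holds for the children, then $\mathbf EU^t\le1+tJ\le e^{\eta t\lambda^2}$.

By (6), $B(v)^t\le C_\eta e^{(2+3\eta)tx}\prod_cU(c)^t$ and $\log B(v)\le5x+\sum_c\log U(c)$. Since the subtrees are independent,
$$\mathbf E[B^t\log B]\le C_\eta\,\mathbf E\big[e^{(2+4\eta)t\lambda^2\xi}(5\lambda^2+J)\,\xi\big].$$
By (7) and (5), the next value of $J$ is at most $C'_\eta\alpha_\eta\lambda^2$. This is at most $\eta\lambda^2$ when $\alpha_\eta$ is small.

Claim 1 follows from $F^\theta\le e^{(1+\eta)\theta\lambda^2}U^t$.

By Lemma C.1, independence and Claim 1, at every height,
$$\mathbf E\sum_{|y|=r}g_o(y)^\theta\le\alpha_\eta^{\,r}\;\mathbf Ee^{(1+2\eta)\theta\lambda^2\xi}.$$
The last factor is finite by (5). By monotone convergence, $\sum_yg_o(y)^\theta<\infty$ almost surely on $\mathcal T$. So $g_o(o)<\infty$, and if $\theta\le1$ then also $\sum_yg_o(y)<\infty$. Fact A.1 gives Claims 2 and 3. ∎

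### C.3 Wrapping up: proof of Claim 2 of Theorem 2.2

Let $0<\Lambda<\Lambda_m$. For some $\theta\in(0,m]$ we have $\Lambda^\theta\mathbf E[\xi e^{\theta\Lambda^2\xi/2}]\le1$, and in particular $\Lambda^\theta\le1/d$.

Take $\eta=1/2$ and $\alpha=\alpha_{1/2}$. Choose an integer $j$ with $(1+\delta)^{1-j}\le\alpha$. Let $\lambda=\Lambda/K$, where $K=\max\{\alpha^{-j},2\sqrt j\}$.

- If $\theta>1/j$, then (5) holds for $\theta$, because $K^{-\theta}\le\alpha$.
- If $\theta\le1/j$, then (5) holds for the exponent $j\theta\le1$, because $\lambda^{j\theta}\le d^{1-j}\Lambda^\theta$ and $2j\lambda^2\le\Lambda^2/2$.

In both cases Lemma C.2 gives $\lambda_m\ge\Lambda/K$. ∎

### C.4 The exact weight of a moderate vertex

Lemma C.1 gives a vertex the weight $e^x$, whereas Theorem 2.1 needs $a(x)$. The next lemma closes this gap for bounded $x$.

**Lemma C.3.** *For every $x_*$ there is $C_*$ such that the following holds on every finite tree, for $\lambda\le1/4$. Let $v$ have $k$ children, with $x=\lambda^2k\le x_*$, and let $Z=\log W(v)-x$. Then*
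$$g_v(v)\le a(x)+C_*(e^Z-1+\lambda).$$

*Proof.* We have $Z=\sum_c(\log F(c)-\lambda^2)$, and every term is nonnegative. If $Z\le1/2$, then every $F(c)\le2$. Either formula for $F(c)$ then gives $\lambda^2(W(c)-1)\le\log F(c)-\lambda^2$. So in this case
$$\rho:=\lambda^2\sum_c(W(c)-1)+\lambda x\le Z+\lambda x_* .$$

Use independent excursions into all children of $v$. Call a return *prompt* if it is the first of its excursion and precedes the first recovery of the child. Call every other return *late*.

First suppose that only prompt returns are used. Measured in the local time of $v$, one plus the number of pending prompt returns is a chain that increases at rate at most $x$. From state $j$ it decreases at rate at least $j$. By Fact A.2, this process has mean local time at most $a(x)$.

Now let each late return start an independent copy of that process. As in Step 1 of Lemma C.1, the true process can be built from these copies, so its local time is at most their total.

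An excursion into $c$ has on average $\lambda g_c(c)-\lambda/(1+\lambda)\le\lambda(W(c)-1)+\lambda^2$ late returns. Each copy therefore starts at most $a(x)\rho$ new copies on average. If $Z+\lambda x_*\le1/(2a(x_*))$, it follows that
$$g_v(v)\le\frac{a(x)}{1-a(x)\rho}\le a(x)+C_*(Z+\lambda).$$
Otherwise $e^Z-1+\lambda$ is at least a constant times $e^Z$, and we use $g_v(v)\le W(v)=e^{x+Z}$. ∎

### C.5 Wrapping up: proof of Claim 2 of Theorem 2.1

Write $\lambda=(1-\varepsilon)\Lambda$, where $\Psi_\Lambda(\theta)\le1$ for some $\theta\in(0,1]$. Then $\lambda\le\lambda^\theta\le1/d$. Put $x=\lambda^2\xi$ and $\zeta=\varepsilon/4$. Choose constants in the following order:

1. $x_*$ such that $2e^{(1+\zeta)u}\le a((1+\varepsilon/2)u)$ for all $u>x_*$;
2. $\eta\le\varepsilon/8$ such that $C_*(e^{2\eta x_*}-1)\le\varepsilon/4$;
3. $d_0$ large.

Since $\Lambda^2\xi\ge(1+2\varepsilon)x$, we have $a(\Lambda^2\xi)\ge c_\varepsilon e^{(1+\varepsilon)x}$. Hence
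$$\lambda^\theta\,\mathbf E\big[\xi e^{(1+\varepsilon)\theta x}\big]\le C_\varepsilon.\tag{8}$$
For $\theta'\in[(1+\zeta)\theta,(1+\zeta)^2\theta]$ we have $(1+2\eta)\theta'\le(1+\varepsilon)\theta$ and $\lambda^{\theta'}\le d^{-\zeta}\lambda^\theta$. So (5) holds for every such $\theta'$ when $d$ is large. If $(1+\zeta)\theta\le1$, Lemma C.2 finishes the proof.

Assume from now on that $\theta>1/(1+\zeta)$, so that $\theta'=1+\zeta$ is allowed. Lemma C.2 and (8) give
$$\mathbf EF^{1+\zeta}\le e^{(1+2\eta)(1+\zeta)\lambda^2},\qquad R:=\lambda\,\mathbf E\big[\xi e^{(1+2\eta)(1+\zeta)x}\big]\le C_\varepsilon.\tag{9}$$
In particular, $\mathbf EF\le e^{(1+2\eta)\lambda^2}$. We also have
$$\lambda\,\mathbf E\big[\xi\,a((1+\varepsilon/2)x)\big]\le1-\varepsilon,\tag{10}$$
because $\Lambda a((1+\varepsilon/2)x)\le(\Lambda a(\Lambda^2\xi))^\theta$ pointwise. This is clear when $\Lambda a(\Lambda^2\xi)\le1$. Otherwise $\Lambda^2\xi\ge\log d$ is large, and $a(\Lambda^2\xi)^\theta\ge e^{(1+\varepsilon/2)x}$.

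Let $h(v)=\sum_yg_v(y)$, and let $h_n$ be the mean of $h(o)$ on $\mathcal T$ cut at height $n$. We show that $h_n$ is bounded.

Call $c$ *big* if $W(c)>\lambda^{-1/2}$, and *small* otherwise. A small vertex has $F(c)\le1+\sqrt\lambda$. Call $z$ *attached* if every vertex after $o$ on the path to $z$ is big; in particular, $o$ is attached. Apply Fact A.1(2) at the first small vertex of each path:
$$h(o)\le\sum_{z\text{ attached}}g_o(z)\Big(1+\lambda\sum_{c\text{ small child of }z}h(c)\Big).\tag{11}$$

*The term $z=o$.* For a small child $c$, let $Z_c$ be the sum $Z$ of Lemma C.3 without the term of $c$. Then $e^Z\le(1+\sqrt\lambda)e^{Z_c}$. Given $\xi$, the variable $Z_c$ is independent of $h(c)$, and $\mathbf E[e^{Z_c}\mid\xi]\le e^{2\eta x}$.

Bound $g_o(o)$ by Lemma C.3 when $x\le x_*$, and by $e^{x+Z}$ when $x>x_*$. Either way we get a bound that is independent of $h(c)$ given $\xi$. By our choice of constants, its conditional mean is at most $(1+\varepsilon/2)\,a((1+\varepsilon/2)x)$. By (10), the term $z=o$ contributes at most
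$$\mathbf EW(o)+(1-\varepsilon/2)h_{n-1}.$$

*The terms at depth $i\ge1$.* Write $G_o(z)=\lambda^i\Pi_z$, where $\Pi_z$ is the product of $F$ over the off-path children. A big vertex has $F/W\le2\sqrt\lambda$. So for attached $z$,
$$1\le W(o)\le(2\sqrt\lambda)^i\,\Pi_z,\qquad\text{and hence}\qquad g_o(z)\le(2\sqrt\lambda)^{\zeta i}\lambda^i\,\Pi_z^{1+\zeta}.$$

We may now sum this bound over all $z$ at depth $i$. A small child $c$ of $z$ contributes a factor at most $4$ to $\Pi_z^{1+\zeta}$, and the other factors are independent of $h(c)$. By (9), depth $i$ contributes at most
$$\big((2\sqrt\lambda)^\zeta R\big)^i\Big(\mathbf Ee^{(1+2\eta)(1+\zeta)x}+4R\,h_{n-1}\Big).$$

Since $\lambda\le1/d$ and $R\le C_\varepsilon$, the sum over $i\ge1$ is at most a constant plus $(\varepsilon/4)h_{n-1}$ for large $d$. Thus (11) gives
$$h_n\le C+(1-\varepsilon/4)h_{n-1},$$
with $C<\infty$ independent of $n$. So $\mathbf E\sum_yg_o(y)<\infty$ on $\mathcal T$, and the process dies out. ∎

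## D Proofs of the Applications

We use two bounds throughout. First, $\Psi_\lambda(\theta)>1$ for $\theta\le\theta_0:=\log d/\log(1/\lambda)$. Second, and consequently, $\Lambda_m\le d^{-1/m}$.

**Proof of Corollary 2.3.** At $\lambda^2=1/(4Kd)$, the inequality $\xi/d\le2Ke^{\xi/(2Kd)}$ gives
$$\Psi_\lambda(2)\le\lambda^2\mathbf E\big[\xi e^{\xi/(2Kd)}\big]\le1 .$$
So $\Lambda_2=\Theta_K(d^{-1/2})$. At $\lambda=(1-\varepsilon)/d$ we have $\Psi_\lambda(1)\le\lambda\mathbf E[\xi e^{\xi/d^2}]\to1-\varepsilon$, so $\Lambda_1\sim1/d$. Now apply the two theorems. The Poisson and geometric distributions satisfy the hypothesis with $K=3$. ∎

**Proof of Corollary 2.4.** The mean $d\ge2$ has order $N^{3-\gamma}$, $\log N$ or $1$ when $\gamma<3$, $\gamma=3$ or $\gamma>3$, respectively. For fixed $u\in(0,1)$, $M(uN)$ has order $N^{3-\gamma}$. It suffices to estimate $\Lambda_1$ and $\Lambda_2$.

*Lower bounds.* For $\gamma\le3$, all of them follow from $\Psi_\lambda(m)\le d(\lambda e^{\lambda^2N})^m$.

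For $\gamma>3$, take $\lambda=c\log N/\sqrt N$ and $\theta=A/\log N$, with $Ac^2<\gamma-3$. Then $\lambda^\theta\to e^{-A/2}$. Splitting at $\theta\lambda^2\xi=1$ gives $\mathbf E[\xi e^{\theta\lambda^2\xi}]\le ed+o(1)$. So $\Psi_\lambda(\theta)\le1$ when $A$ is large.

*Upper bounds.* For $\gamma<5/2$ we already have $\Lambda_1\le1/d$. In the other cases only $\theta\ge\theta_0\ge\log d/\log N$ needs checking. We keep only the values $\xi\ge uN$, with $u$ close to $1$. Below, $c'$ denotes a positive constant.

- Let $5/2<\gamma\le3$ and $\lambda^2N=(1+\varepsilon)(\gamma-5/2)\log N$. Then $\lambda a(\lambda^2\xi)\ge N^{\gamma-3+\varepsilon'}$ for some $\varepsilon'>0$. So $\Psi_\lambda(\theta)\ge c'd^{\varepsilon'}\to\infty$ for $\theta\le1$.
- Let $\gamma\le3$ and $\lambda^2N=C\log N$, with $C$ large. Then $\lambda a(\lambda^2\xi)\ge N$, so $\Psi_\lambda(\theta)\ge c'd\to\infty$.
- Let $\gamma>3$ and $\lambda^2N=C\log^2N$, with $C$ large. Then $\lambda a(\lambda^2\xi)\ge e^{(C/4)\log^2N}$, so $\Psi_\lambda(\theta)\ge c'N^{3-\gamma+C/6}\to\infty$. ∎

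## E Limitations and Outlook

Three questions remain open. Our constants in Theorem 2.2 deteriorate as $d\downarrow1$, and we do not know whether they can be made absolute. We do not know whether $\lambda_1\sim\Lambda_1$ when $d$ stays bounded and $\Lambda_1\to0$. Finally, we determine $\lambda_2$ only up to constants, so our results do not decide whether $\lambda_1<\lambda_2$ when the two thresholds have the same order.
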